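\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Cn}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\opinit}{\mathtt{init}}
\newcommand{\opread}{\mathtt{read}}
\newcommand{\opwrite}{\mathtt{write}}
\newcommand{\opfill}{\mathtt{fill}}
\newcommand{\opopen}{\mathtt{open}}
\newcommand{\opcover}{\mathtt{cover}}
\newcommand{\opstore}{\mathtt{store}}
\newcommand{\opcreate}{\mathtt{create}}
\newcommand{\opdiscard}{\mathtt{discard}}

\title{In-Place Range-Initializable Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

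\begin{abstract}
A range-initializable array allows any entry to be read or written and any interval to be set to a common value.
Katoh and Goto showed that if only the whole array may be initialized, then $N$ entries of $\ell$ bits can be maintained in $N\ell+1$ bits with constant worst-case time per operation.
We strengthen their theorem in both operations and space.
First, with the same space and the same constant times, an arbitrary interval can be initialized in $O(N^\varepsilon)$ worst-case time.
More generally, on a word RAM with $w$-bit words and for every $u\ge\max\{1,\log_w N\}$, we initialize intervals in $O(u)$ time and access entries in $O(1+\log N/\log(uw))$ time.
This read time is optimal even with unlimited space.
With amortization, $O(\log\log N)$ time suffices for all operations.
Second, for any alphabet size $\sigma\le 2^{O(w)}$ and any constant $c$, our arrays occupy $\ceil{N\log\sigma+2^{-cw}}$ bits, and a term $2^{-O(w)}$ is necessary.
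Consequently, the extra bit disappears for every fixed $\sigma$ that is not a power of two, and when $\sigma$ is a power of two, many independent arrays can share one extra bit.
\end{abstract}

\section{Introduction}

Setting many entries of an array to one value is among the most common operations in programs, and a loop performs it in time proportional to the number of entries.
Initializable arrays avoid this cost when the entire array is reset.
Library routines such as \texttt{memset}, however, act on an arbitrary interval.
We ask how fast this more general operation can be when there is no room for auxiliary data, and how much room initialization really needs.

Let $[k]=\{0,\ldots,k-1\}$, and let $\log$ denote the binary logarithm.
A \emph{range-initializable array} $\Z[0\ldots N-1]$ over the alphabet $[\sigma]$ has four operations, where $0\le i\le j<N$ and $v\in[\sigma]$.
\begin{itemize}
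\item $\opread(i)$: Report $\Z[i]$.
\item $\opwrite(i,v)$: Assign $v$ to $\Z[i]$.
\item $\opinit(v)$: Assign $v$ to every entry.
\item $\opfill(i,j,v)$: Assign $v$ to $\Z[i],\ldots,\Z[j]$.
\end{itemize}
An \emph{initializable array} has only the first three.

Our model is the word RAM with multiplication and division, with word size $w\ge2$, $w=\Omega(\log N)$, and with $2\le\sigma\le2^{O(w)}$.
Arithmetic on $O(w)$-bit numbers takes constant time, and so does finding the most significant bit~\cite{FW93}.
All algorithms are deterministic.
The memory is arbitrary at the start, and the first operation is $\opinit$.
Space is the number of bits kept between operations, and bits beyond $\ceil{N\log\sigma}$ are called \emph{extra}.
As in~\cite{KG17,DPT10}, we do not charge for \emph{static} words, which depend only on parameters such as $N$ and $\sigma$, but we say how many are used.

Constant-time initialization goes back to an exercise of Aho et al.~\cite[Ex.~2.12]{AHU74}, whose folklore solution has two auxiliary arrays of pointers.
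For $\sigma=2^\ell$, Navarro~\cite{Nav14} lowered the number of extra bits to $N+o(N)$.
Hagerup and Kammer~\cite{HK17} reached one extra bit with logarithmic access time, and observed that without this bit $\opinit$ has to overwrite the whole memory.
Loong et al.~\cite{LNY17} obtained one extra bit with constant amortized time.
Katoh and Goto~\cite{KG17} obtained one extra bit with constant worst-case time, by their in-place chain technique.

For one array, $\sigma=2^\ell$, and these three operations, the theorem of Katoh and Goto is therefore optimal.
It nevertheless has two limitations.
Their algorithm treats all unwritten entries alike and gives no fast way to reset a part of the array.
Also, the lower bound of one bit uses the fact that $\sigma^N$ is a power of two, so it does not determine the cost of initialization in general.

\paragraph{Our Contributions}
Our main theorem removes both limitations.

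\begin{theorem}\label{thm:main}
Let $c>0$ be a constant and let $\max\{1,\log_wN\}\le u\le N$.
There is a range-initializable array that occupies at most
\[
\ceil{N\log\sigma+2^{-cw}}
\]
bits and supports $\opinit$ in $O(1)$ time, $\opfill$ in $O(u)$ time, and $\opread$ and $\opwrite$ in $O(1+\log N/\log(uw))$ time, all in the worst case.
An operation uses $O(1)$ words of working space.
The number of static words is $O(1)$ if $\sigma$ is a power of two and $O(w)$ otherwise.
\end{theorem}

The smallest choice of $u$ gives $O(1+\log_wN)$ time for every operation.
The choice $u=\Theta(N^\varepsilon)$ retains all the time bounds of~\cite{KG17} and leads to three improvements of that result.

\begin{corollary}\label{cor:const}
For every constant $0<\varepsilon\le1$, we can support $\opread$, $\opwrite$, and $\opinit$ in constant worst-case time and $\opfill$ in $O(N^\varepsilon)$ worst-case time within each of the following space bounds.
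\begin{enumerate}
\item[(a)] $N\ell+1$ bits, if $\sigma=2^\ell$.
\item[(b)] $\ceil{N\log\sigma}$ bits, that is, no extra bit, if $\sigma$ is fixed and is not a power of two.
\item[(c)] $kN\ell+1$ bits in total for $k\le2^{O(w)}$ independent arrays with $\sigma=2^\ell$, using $O(1+\log k)$ static words.
\end{enumerate}
\end{corollary}

If the time of $\opfill$ may be amortized, the same space allows an exponentially smaller bound for the slowest operation.

\begin{theorem}\label{thm:amortized}
Let $\tau=\ceil{\log(2+\log_wN)}$.
With the space and the static words of Theorem~\ref{thm:main}, and $O(\tau)$ words of working space, we can support $\opinit$ in $O(1)$ worst-case time, $\opread$ and $\opwrite$ in $O(\tau)$ worst-case time, and $\opfill$ in $O(\tau)$ amortized time.
\end{theorem}

The following lower bounds hold in the cell-probe model with $O(w)$-bit addresses, and hence with any number of static words.

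\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item[(a)] There is a constant $\alpha$ such that, if $\opinit$ changes at most $t\ge1$ words and $N\log\sigma\ge\alpha tw$, an initializable array needs at least $\ceil{N\log\sigma+2^{-\alpha tw}}$ bits.
\item[(b)] If $\opfill$ takes worst-case time $u\ge1$, then $\opread$ takes $\Omega(1+\log N/\log(uw))$ worst-case time, regardless of space.
\item[(c)] If $w=\Theta(\log N)$ and updates take $(\log N)^{O(1)}$ amortized time, then $\opread$ takes $\Omega(\log\log N)$ worst-case time, regardless of space.
\end{enumerate}
\end{theorem}

Thus the space bound is tight up to the constant in the exponent.
The read time is optimal for every $u$ in Theorem~\ref{thm:main}, and for $w=\Theta(\log N)$ in Theorem~\ref{thm:amortized}.
We claim no separate lower bound for $\opwrite$.
Our main contribution is the upper bounds.
Part (a) refines the counting argument of~\cite{HK17}.
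Part (b) is the marked-ancestor bound of Alstrup et al.~\cite{AHR98} in our setting, and we prove it directly because $\opfill$ cannot simulate unmarking.
Part (c) follows from a result of P\v{a}tra\c{s}cu and Thorup~\cite{PT06}.

\paragraph{Recent Works}
\begin{table}[t]
\centering
{\footnotesize
\begin{tabular}{|c|c|c|c|c|}
\hline
Algorithms & $\sigma$ & Extra bits & $\opread$, $\opwrite$ & $\opfill$\\ \hline
Folklore~\cite{AHU74} & $2^\ell$ & $O(Nw)$ & $O(1)$ & --\\ \hline
Navarro~\cite{Nav14} & $2^\ell$ & $N+o(N)$ & $O(1)$ & --\\ \hline
Hagerup and Kammer~\cite{HK17} & $2^\ell$ & $1$ & $O(\log N)$ & --\\ \hline
Loong et al.~\cite{LNY17} & $2^w$ & $1$ & amortized $O(1)$ & --\\ \hline
Katoh and Goto~\cite{KG17} & $2^\ell$ & $1$ & $O(1)$ & --\\ \hline
Hagerup~\cite{Hag18} & fixed & $N^\varepsilon$ & $O(1)$ & --\\ \hline\hline
Theorem~\ref{thm:main} & any & $0$ or $1$ & $O(1)$ & $O(N^\varepsilon)$\\ \hline
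Theorem~\ref{thm:main} & any & $0$ or $1$ & $O(1+\log_wN)$ & $O(1+\log_wN)$\\ \hline
Theorem~\ref{thm:amortized} & any & $0$ or $1$ & $O(\tau)$ & amortized $O(\tau)$\\ \hline
\end{tabular}}
\caption{Arrays with constant-time $\opinit$.
A dash means that an interval has to be filled by repeated writes.
Our arrays have no extra bit for any fixed $\sigma$ other than a power of two.
Unlike ours, the bound of~\cite{Hag18} includes all tables.}
\label{tab:comparison}
\end{table}

Hagerup~\cite{Hag18} extended the chain technique so that its threshold moves in both directions, and applied it to choice dictionaries.
His results include arrays over any fixed alphabet with constant-time initialization and $N^\varepsilon$ extra bits.
Kammer and Sajenko~\cite{KS18} made initializable arrays resizable, and showed how to keep auxiliary structures in their unwritten part.

Dodis et al.~\cite{DPT10} stored an array with only $\opread$ and $\opwrite$ in $\ceil{N\log\sigma}$ bits, using a static table of $O(\log N)$ words.
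Methods for building that table on the fly appear in~\cite{HK16,KS18}.
Running the algorithm of~\cite{KG17} on top of this representation still costs its flag bit.
Blelloch et al.~\cite{BHKLZ26} recently gave randomized constant-time arrays whose space approaches the entropy of their contents, which is a different goal.
We know of no earlier algorithm that initializes intervals quickly with $O(1)$ extra bits.
Table~\ref{tab:comparison} summarizes the bounds.

We use the chains of~\cite{KG17,Hag18}, the folklore method of lazy tags on a tree, the idea of moving displaced data to an unwritten \emph{proxy}~\cite{HK17}, and the encoding of~\cite{DPT10}.
The main new ingredient is a layout in which each level of a tree has its own lane in every block.
A single unwritten block then provides room for all its ancestors, and a subtree can be abandoned without any cleanup.

\paragraph{Organizations}
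Section~\ref{sec:chain} presents the version of the chain technique that we need.
Section~\ref{sec:simple} gives both algorithms on an idealized memory in which one cell has slightly more states than the others.
Section~\ref{sec:general} transfers them to binary memory and completes the upper bounds.
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{In-Place Chain Algorithm}\label{sec:chain}

Let $q$ be a power of $\sigma$ with $\log q=\Theta(w)$, and let $Q=q^3$.
We take the constant in $\Theta(w)$ large enough that each of the $O(w)$-bit objects below can be coded by a nonzero element of $[q]$.
The sizes of these objects do not depend on $q$.
A \emph{cell} holds an element of $[Q]$, which we also view as a triple in $[q]^3$.
Its first component is its \emph{link}.

A \emph{mixed array} is a sequence whose entries are either \emph{heavy}, with a value in $[Q]$, or \emph{light}, with a value in $[q]$.
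The next lemma is the technique of~\cite{KG17} in the two-way form of~\cite{Hag18}, except that light entries also carry values.

\begin{lemma}\label{lem:mixed}
A mixed array of length $e\le q$ can be kept in cells $\A[0\ldots e-1]$, given external storage for the number $m$ of light entries.
In constant time we can read an entry, replace it by an entry of either kind, or list $\min\{m,2\}$ light positions.
Any cell contents together with any $0\le m\le e$ represent some mixed array with $m$ light entries.
If $m=0$, the value of entry $i$ is $\A[i]$.
\end{lemma}

\begin{proof}
We use $m$ as a threshold, calling a position \emph{left} if it is less than $m$ and \emph{right} otherwise.
A left position and a right position are \emph{chained} if the link of each is the other.
The cells are interpreted as follows.
\begin{enumerate}
\item An unchained left position $i$ is light, and its value is the second component of $\A[i]$.
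\item An unchained right position $j$ is heavy, and its value is $\A[j]$.
\item If $i<m\le j$ are chained, $\A[i]=(j,y,x_0)$, and $\A[j]=(i,x_1,x_2)$, then $i$ is heavy with value $(x_0,x_1,x_2)$ and $j$ is light with value $y$.
\end{enumerate}
Each left position accounts for exactly one light position, namely itself or its partner.
This proves everything except the claim about replacement.

Suppose that replacing entry $i$ changes the number of light entries to $m'$.
Let $X$ consist of $i$, the position $\min\{m,m'\}$ if $m'\ne m$, and the partners of these positions.
We decode the at most four entries in $X$, change entry $i$, and move the threshold to $m'$.
Since there are now $m'$ light entries, there are as many heavy left positions as light right positions.
Outside $X$, no position has changed its kind or side, and such positions are still paired by their chains.
So they are equally numerous inside $X$ too.
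We pair them arbitrarily and rewrite the cells of $X$ according to rules 1--3, giving each light left position a link to itself.

An unintended chain can only join a heavy right position $j\in X$ to a left position $k$ with link $j$.
Here $k\notin X$, since left positions of $X$ link to themselves or to light positions.
Before the update $k$ was unchained, because $X$ is closed under taking partners.
Hence $k$ is meant to be light and its link carries no data.
Setting that link to $k$ removes the chain and creates no other.
\end{proof}

\section{In-Place Range-Initializable Arrays for a Simple Setting}\label{sec:simple}

A cell can hold exactly $p=\log_\sigma Q=O(w)$ symbols.
With the powers $\sigma^0,\ldots,\sigma^p$ available, constant time suffices to extract a symbol from a cell or to overwrite consecutive symbols by $v$; the cell consisting of copies of $v$ is $v(Q-1)/(\sigma-1)$.

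In this section $N=pM$, where $M$ exceeds a suitable constant, and the memory consists of $M$ cells.
One of them is the \emph{special cell}.
It holds either an element of $[Q]$ or a code from a separate copy of $[q]$, so it has $Q+q$ states.
Nothing else is kept between operations.

Both algorithms divide the cells into $n$ \emph{blocks} of equal size.
We write $\A[b,k]$ for the $k$-th memory cell of block $b$ and say that it lies in \emph{lane} $k$.
We write $\Cn[b,k]$ for the $p$ symbols of $\Z$ that a normal array would keep there.
Each block is either \emph{stored} or a \emph{hole}.
All symbols of a hole are equal and their value is recorded elsewhere, so its cells are available for other purposes.
The cells left over by the division, fewer than a block, are attached to the last block.
They hold their own contents if that block is stored and are ignored otherwise, and we do not mention them again.

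Each algorithm provides $\opinit$, a way to find the symbol of a hole and to read and overwrite a stored block, and the following two tools.
\begin{itemize}
\item $\opcover(a,b,v)$: Turn the blocks $a,\ldots,b$ into holes with symbol $v$.
\item $\opstore(b)$: Turn the hole $b$ into a stored block without changing $\Z$.
\end{itemize}
These suffice.
For $\opfill$, we apply $\opcover$ to the blocks that lie entirely in the interval.
The interval meets at most two other blocks, which we store if necessary and then overwrite.
For $\opwrite$, we treat one block in the latter way.

\subsection{Directories}

The worst-case algorithm is a tree in which a node describes its children by a \emph{directory}.
A directory is a sequence of entries of three kinds: a \emph{data entry} with a value in $[Q]$, a \emph{uniform entry} with a symbol in $[\sigma]$, and a \emph{record} of $O(w)$ bits.
Uniform entries and records are coded by distinct nonzero elements of $[q]$.

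\begin{lemma}\label{lem:directory}
A directory of $e\le N$ entries can be represented by $e$ cells and an external \emph{header} of $O(w)$ bits, whose length does not depend on $q$, with the following properties.
\begin{enumerate}
\item[(D1)] In constant time we can read or replace an entry, or list two positions of non-data entries (all of them if there are fewer).
\item[(D2)] An interval of entries can be made uniform with symbol $v$ in $O(e)$ time, and in constant time if $e\le w$.
\item[(D3)] Whatever the cells contain, we can produce in constant time a header under which all entries are uniform with a given symbol, or one under which all entries are data entries.
\item[(D4)] Whenever all entries are data entries, cell $i$ holds the value of entry $i$.
\item[(D5)] Replacing a data entry by a data entry, or a record by a record, leaves the header unchanged.
\end{enumerate}
\end{lemma}

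\begin{proof}
\emph{Case $e\le w$.}
The header consists of a symbol $v_0$ and two bit masks that classify each position as data, explicit, or implicit.
A data position has its value in its cell.
An explicit position has the code of a uniform entry or a record in its cell.
An implicit position is uniform and has the symbol of the preceding position, which must itself be uniform; if position $0$ is implicit, its symbol is $v_0$.
The nearest non-implicit position to the left, as well as two non-data positions, can be found by most-significant-bit computations.

Before changing positions $a,\ldots,b$, we make position $b+1$ explicit if it exists and is implicit.
A single replacement then rewrites one cell and its mask bits.
For (D2), we make $a$ explicit and $a+1,\ldots,b$ implicit.
Properties (D3) and (D4) are immediate.
Property (D5) holds because a data entry or a record is never followed by an implicit position.

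\emph{Case $e>w$.}
We apply Lemma~\ref{lem:mixed} twice.
The lower mixed array occupies the given cells and simulates $e$ \emph{virtual} cells.
A heavy entry is a virtual cell with that value.
A light entry is a \emph{fresh} virtual cell, which reads as $(0,0,0)$.
Writing a virtual cell makes its entry heavy.
The upper mixed array occupies the virtual cells.
Its heavy entries are the data entries, its nonzero light values are codes, and the light value $0$ means a uniform entry with symbol $v_0$.
The header consists of $v_0$ and the lower and upper thresholds $m_1$ and $m_2$.

Lemma~\ref{lem:mixed} gives (D1), and repeated replacement gives (D2).
For (D3), take $m_1=m_2=e$ or $m_1=m_2=0$.
An update rewrites the position that crosses the threshold, so every fresh cell is left in the upper array.
Its link $0$ is then left as well, so it is unchained and its entry is uniform.
In particular, $m_2=0$ implies $m_1=0$, which gives (D4).
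A replacement of entry $i$ as in (D5) preserves $m_2$.
It writes only virtual cell $i$, its partner, and possibly a left cell whose link is a right position.
None of these is fresh, so $m_1$ is preserved too.
\end{proof}

\subsection{The Worst-Case Algorithm}\label{sec:worst}

Let $d\ge2$ be a power of two and let $h=\ceil{\log_dM}$.
Blocks have lanes $0,\ldots,h$, so $n=\floor{M/(h+1)}\ge1$.
The blocks are the leaves of an implicit $d$-ary tree of height $h$.
We identify a node of height $j$ with its interval of $d^j$ blocks, where the last node of each height may be shorter.
Let $f(x)$ be the first block of node $x$.
The \emph{home} of a node $x$ of height $j$ is the cell $\A[f(x),j]$.
Distinct nodes have distinct homes, and we let the home of the root be the special cell.

Some nodes are \emph{active}, and each active node has an entry.
The root is active, and its entry is in the special cell.
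The children of an active node $x$ are active exactly if the entry of $x$ is a record.
Their entries then form the directory of $x$, which occupies their homes.
No other node is active.
Thus every block lies in exactly one active node whose entry is not a record.
The block is stored if this entry is a data entry, and it is a hole if the entry is uniform.
For each active node $x$ of height $j$, we maintain the following invariants.
\begin{enumerate}
\item If $x$ has a data entry, its value is $\Cn[f(x),j]$.
For all other pairs $(b,k)$ with $b\in x$ and $k\le j$, we have $\A[b,k]=\Cn[b,k]$.
\item If $x$ has a uniform entry with symbol $v$, all symbols of $\Z$ in the blocks of $x$ equal $v$.
\item If $x$ has a record, then $j\ge1$, and the record consists of the header of the directory of $x$ and a hole $y\in x$, the \emph{proxy} of $x$.
For every stored block $b\in x$, the value $\Cn[b,j]$ is in $\A[b,j]$ if $b\ne f(x)$, and in $\A[y,j]$ if $b=f(x)$.
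\end{enumerate}
No cell has two uses.
Indeed, if $x$ is an active node of height $j$, a lane-$j$ cell of $x$ is either its home or is governed by the invariant of $x$ alone.
If $f(x)$ is stored, then $y\ne f(x)$, so $\A[y,j]$ is not a home.
If $x$ is inactive, its lane-$j$ cells are governed only by its lowest active ancestor.
One hole may be the proxy of all its ancestors, since they use different lanes.

All procedures consist of a constant number of descents from the root.
Changing the entry of the current node may change the header of its parent, in which case we replace the record of the parent.
By (D5), the change propagates no further.
Hence a descent needs to remember only its last three nodes, and it can change the current entry in constant time.

\paragraph{Initialization and access.}
For $\opinit(v)$, we put a uniform entry with symbol $v$ in the special cell.
The invariants then hold for any contents of the other cells.

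To access block $b$, we descend towards it until we meet an entry that is not a record.
A uniform entry gives the symbol of the hole $b$.
If we meet a data entry at height $j$, a second descent reads or overwrites all of $b$.
Invariant~3 locates each lane above $j$ as we pass the ancestor of that height, and Invariant~1 locates the other lanes.
This takes $O(h)$ time.

\paragraph{Covering blocks.}
Let $x$ be an active node of height $j\ge1$ without a record, and let $y\in x$.
The constant-time step $\opopen(x,y)$ gives $x$ a record with proxy $y$.
\begin{itemize}
\item If $x$ is uniform, we use the header of (D3) that makes all children uniform with the same symbol.
The invariants are preserved.
\item If $x$ has a data entry, we use the header of (D3) that gives all children data entries.
By (D4), the children satisfy Invariant~1.
If $y\ne f(x)$, we copy the value of the old entry to $\A[y,j]$.
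This affects the contents of no block other than $y$, and the caller must turn $y$ into a hole.
\end{itemize}

Call a node \emph{partial} if it meets the interval $[a,b]$ but is not contained in it.
A partial node contains $a$ or $b$, it is not a leaf, and its ancestors are partial.
For $\opcover(a,b,v)$, we call $\opinit(v)$ if the root is not partial.
Otherwise, for $y=a$ and then for $y=b$, we descend towards $y$ through the partial nodes.
At each such node $x$, we call $\opopen(x,y)$ unless $x$ already has a record.
We then use (D2) to give a uniform entry with symbol $v$ to all children of $x$ that are contained in $[a,b]$.

Every maximal node contained in $[a,b]$ is a child of a partial node, so all blocks of $[a,b]$ become holes with symbol $v$.
In particular, the new proxies are holes.
Old proxies remain holes, and blocks outside $[a,b]$ keep their status and their contents.
Thus the invariants hold at the end.
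Directories below the new uniform entries can simply be forgotten, because they held contents of covered blocks only.
The time is $O(hd)$, and it is $O(h)$ if $d\le w$.

\paragraph{Storing a block.}
Let $b$ be a hole with symbol $v$.
We implement $\opstore(b)$ in three steps.
\begin{enumerate}
\item Descend to $b$, calling $\opopen(x,b)$ at every uniform inner node $x$.
Now all proper ancestors of $b$ have records.
During the descent, use (D1) to find the lowest proper ancestor $z$ of $b$ that has a non-data child not containing $b$.
Let $y$ be a hole of that child, namely its proxy if it has a record and its first block if it is uniform.
Call the nodes of the path strictly below $z$ \emph{closing}.
If $z$ does not exist, the whole path is closing.
In a closing node, $b$ is the only hole, so $b$ is the proxy of every closing inner node.

\item Descend again, and let $x$ be the current node and $j$ its height.
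\begin{itemize}
\item If $x$ is not closing, then $y\in x$.
Let $y'$ be the proxy of $x$.
If neither $y$ nor $y'$ is $f(x)$, copy $\A[y',j]$ to $\A[y,j]$.
(Otherwise $f(x)$ was a hole, and there is nothing to keep.)
Make $y$ the proxy of $x$.
\item If $x$ is closing, give it a data entry.
Its value is $\A[b,j]$ if $b\ne f(x)$, and this equals $\Cn[f(x),j]$ by Invariant~3.
If $b=f(x)$, the value is arbitrary.
If $x$ is an inner node, keep its header in working space until its child on the path has received a data entry, and then drop the header without writing it back.
\end{itemize}

\item Overwrite the block $b$ with copies of $v$.
\end{enumerate}
When a header is dropped in step~2, all entries of its directory are data entries.
By (D4), the homes of the children then hold their values.
The children off the path already satisfied Invariant~1.
By induction up the path, the highest closing node therefore satisfies Invariant~1, with $b$ regarded as a stored block with arbitrary contents.
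Its proper ancestors satisfy Invariant~3 with the proxy $y\ne b$.
No node off the path had $b$ as its proxy.
So the invariants hold after step~2 apart from the contents of $b$, which step~3 restores.
The time is $O(h)$.

\paragraph{Choice of the degree.}
If $u\le w^2$, let $d$ be the largest power of two not exceeding $w$.
Then $\opfill$ takes $O(h)=O(1+\log_wN)=O(u)$ time.
If $u>w^2$, let $d$ be the largest power of two not exceeding $\sqrt u$.
Then $h=O(\log N)=O(w)=O(\sqrt u)$, and $\opfill$ takes $O(hd)=O(u)$ time.
In both cases $\log d=\Theta(\log(uw))$, so $h=O(1+\log N/\log(uw))$.
This gives the time and working-space bounds of Theorem~\ref{thm:main} in the simple setting.

\subsection{The Amortized Algorithm}\label{sec:amortized}

We now partition the holes into intervals of blocks called \emph{runs}, each with one symbol.
The first block of a run is its \emph{head}.
We search among the heads with a van Emde Boas tree~\cite{vEB77}.
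Its usual deterministic implementation needs a large, sparsely used table.
We lay this table over the array itself and move the displaced data into the heads.

\paragraph{The index.}
Recall that a node of the van Emde Boas tree stores its minimum and maximum.
It distributes the keys other than the minimum among clusters according to their upper halves, and it has a summary for the nonempty clusters.
We stop the recursion with a bit vector when the keys have at most $\log w$ bits, so the depth is $O(\tau)$.
A node is responsible for an interval of bit positions and for keys with a given prefix before this interval.
The intervals at one depth are disjoint, so the depth and the prefix determine the node.
There are $O(n)$ prefixes.
We can therefore give each node $O(1)$ words at a directly computable address, representing an empty node by zeros.

A node with $s\ge1$ keys has at most $2(s-1)$ nonempty children.
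If $s\ge2$ and it has $r$ nonempty clusters, the sum of (number of keys $-\,1$) over its nonempty children is $(s-1-r)+(r-1)\le s-1$.
Hence a tree with $k$ keys has at most $2k$ nonempty nodes at each depth.

We add a table, indexed by blocks, that gives the last block and the symbol of the run of each head and is zero elsewhere.
Altogether, for an integer constant $\gamma$, the index is a table $\T$ with these properties.
It has at most $\gamma\tau n$ words.
With $k$ runs, at most $\gamma\tau k$ words are nonzero.
An insertion, deletion, predecessor search, or successor search takes $O(\tau)$ worst-case time and writes at most $\gamma\tau$ words.

\paragraph{Memory layout.}
Let $K=2\gamma\tau$.
Blocks have $3K+1$ cells, so $n=\floor{M/(3K+1)}$, which is positive since $\tau=O(\log\log M)$.
The cells in lanes $1,\ldots,K$ of all blocks form one mixed array of length $nK$, and we pad $\T$ with zeros to this length.
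Lanes $K+1,\ldots,3K$ of a block are grouped into $K$ pairs of cells called \emph{lockers}.
The special cell is $\A[0,0]$.
We maintain the following invariants, in which the contents of a cell of a hole may be arbitrary.
\begin{enumerate}
\item If $\T[i]=0$, entry $i$ of the mixed array is heavy, and its value is the part of $\Cn$ that belongs in the $i$-th cell.
\item If $\T[i]\ne0$, entry $i$ is light and holds $\T[i]$ and the address of a locker in some head.
That locker is \emph{occupied}.
Its first cell holds the displaced part of $\Cn$, and its second cell holds $i$.
\item The other lockers of heads are \emph{free} and form a doubly linked list.
A tag in the second cell distinguishes free lockers from occupied ones.
\item In a stored block $b$ we have $\A[b,k]=\Cn[b,k]$ for $k=0$ and for $k>K$, except at the special cell.
\item If there is no run, the special cell holds $\Cn[0,0]$.
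In this case the threshold of the mixed array is $0$ and the list is empty.
Otherwise the special cell codes the threshold and the start of the list, and if the least head $y$ is not $0$, then $\A[y,0]$ holds $\Cn[0,0]$.
\end{enumerate}
An operation first loads the threshold, the start of the list, and $\Cn[0,0]$ into working space, and at its end it restores Invariant~5.

By Lemma~\ref{lem:mixed}, any cell of a stored block can be read or overwritten in constant time.
The same holds for any word of $\T$, provided that a free locker is available when a zero word becomes nonzero.
When a word becomes zero, we move the displaced value back and free its locker.
A predecessor search determines whether a block is a hole, and if so its symbol.

\paragraph{Operations.}
We use two steps, each taking $O(\tau)$ time.
Let $k$ be the number of runs before the step.
\begin{itemize}
\item $\opcreate(a,b,v)$ makes a run from the stored blocks $a,\ldots,b$.
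It adds the lockers of $a$ to the list and then inserts the run into the index.
At most $\gamma\tau(k+1)\le K(k+1)$ words are nonzero at any moment, so the lockers suffice.
\item $\opdiscard(a)$ removes the run with head $a$, and its blocks become stored blocks with arbitrary contents.
It first deletes the run from the index.
Meanwhile at most $\gamma\tau(k+1)\le Kk$ words are nonzero, so the lockers suffice.
It then unlinks the free lockers of $a$ and moves each occupied locker of $a$ to a free one, using the stored index $i$ to correct the address in the mixed array.
This is possible because at most $\gamma\tau(k-1)\le K(k-1)$ lockers are now occupied.
\end{itemize}

To \emph{release} an interval of blocks, we discard all runs that meet it, finding them by predecessor and successor searches.
We then create runs for the at most two parts of them that lie outside the interval.
For $\opcover(a,b,v)$, we release $[a,b]$ and call $\opcreate(a,b,v)$.
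For $\opstore(b)$, we release $[b,b]$ and overwrite $b$ with its former symbol.

For $\opinit(v)$, we only put a distinguished code for $v$ in the special cell.
Any other operation that finds this code starts by taking the threshold to be $0$ and the list to be empty.
For any cell contents, this is a valid state with $\T$ all zero.
The operation then calls $\opcreate(0,n-1,v)$ and proceeds as usual.

Every operation creates $O(1)$ runs, and $\opread$ and $\opwrite$ discard at most one.
Charging each discard in a $\opfill$ to the creation of that run gives the time bounds of Theorem~\ref{thm:amortized} in the simple setting.
The recursion in the index needs $O(\tau)$ words of working space.

\section{In-Place Range-Initializable Arrays for a General Setting}\label{sec:general}

The memory of Section~\ref{sec:simple} has $Q^{M-1}(Q+q)=(1+q^{-2})\sigma^N$ states, whereas a separate flag bit would give $2\sigma^N$.
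To preserve this saving in binary memory, we use the encoding of Dodis et al.~\cite{DPT10}.
We include its proof because we need an explicit error term, one variable with a different range, and tolerance of uninitialized memory.

\begin{lemma}\label{lem:pack}
Let $s,P,R\le2^{O(w)}$ be positive integers with $P\ge2q^2$.
Then $s$ variables over $[P]$ and one variable over $[R]$ can be kept in at most $\ceil{s\log P+\log R+3s/q}$ bits, with constant-time reading and writing and $O(1+\log s)$ static words.
Every bit pattern represents some values of the variables.
\end{lemma}

\begin{proof}
Place the $s$ variables at the nodes of a heap-shaped binary tree.
We define four integers for each node $x$, from the leaves upwards.
Let $Y_x$ be the product of $K_{x'}$ over the children $x'$ of $x$, and let
\[
m_x=\ceil{\log(qY_x)},\qquad D_x=\floor{2^{m_x}/Y_x},\qquad K_x=\ceil{P/D_x}.
\]
Then $q\le D_x<2q$ and $Y_x\le P^2$, so $m_x=O(w)$.
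We split the variable at $x$ into its remainder modulo $D_x$ and its quotient, which lies in $[K_x]$.
Node $x$ has a field of $m_x$ bits.
This field holds the remainder of $x$ and the quotients of its children as a mixed-radix number less than $D_xY_x\le2^{m_x}$.
A final field of $\ceil{\log(RK_{\mathrm{root}})}$ bits holds the quotient of the root and the variable over $[R]$.

Each variable consists of at most two digits, and writing it changes no other digit.
To interpret an arbitrary bit pattern, we reduce each field modulo the product of its radices, and each reassembled variable over $[P]$ modulo $P$.
A level of the tree consists of at most three intervals of nodes with isomorphic subtrees.
Thus $O(1)$ static words per level give all parameters and field addresses in constant time.

For the space, we have
\[
2^{m_x}K_x\le(D_x+1)Y_x\Bigl(\frac P{D_x}+1\Bigr)
=PY_x\Bigl(1+\frac1{D_x}\Bigr)\Bigl(1+\frac{D_x}P\Bigr)
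\le PY_x\Bigl(1+\frac1q\Bigr)^2 .
\]
When we multiply these inequalities over all $x$, every $K_x$ except that of the root cancels.
Hence $\sum_xm_x+\log K_{\mathrm{root}}\le s\log P+3s/q$.
The bound follows because $\sum_xm_x$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:amortized}]
Choose $q$ so that also $q\ge3N2^{cw}$, which is compatible with $\log q=\Theta(w)$.
Write $N=pM+r$ with $0\le r<p$.
If $M$ is bounded by a constant, we keep $\Z$ as one integer of $\ceil{N\log\sigma}=O(w)$ bits, and every operation takes constant time.

Otherwise we apply Section~\ref{sec:worst} or~\ref{sec:amortized} to the first $pM$ symbols.
We keep the last $r$ symbols as one integer in $[\sigma^r]$, on which every operation takes constant time.
If $\sigma=2^\ell$, we write everything in binary.
The special cell takes $\log Q+1$ bits, so the total is $N\ell+1=\ceil{N\ell+2^{-cw}}$.
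Powers of $\sigma$ are obtained by shifts, so $O(1)$ static words suffice.

For other $\sigma$, we use Lemma~\ref{lem:pack} with $s=M-1$, $P=Q$, and $R=(Q+q)\sigma^r$.
The variable over $[R]$ holds the special cell and the last $r$ symbols.
The quantity inside the ceiling is
\[
N\log\sigma+\log(1+q^{-2})+\frac{3(M-1)}q\le N\log\sigma+\frac{3N}q\le N\log\sigma+2^{-cw}.
\]
The lemma and the powers of $\sigma$ need $O(w)$ static words.
Each access to a cell still takes constant time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
Take $u=\max\{N^\varepsilon,\log_wN\}=\Theta(N^\varepsilon)$.
Part (a) is a special case of Theorem~\ref{thm:main}.

For (b), as in~\cite{DPT10}, we absorb the error term in the rounding.
The case $N=1$ is trivial, so let $N\ge2$ and $m=\ceil{N\log\sigma}$.
Since $\sigma$ is not a power of two, $m\ln2-N\ln\sigma\ne0$.
By the theory of linear forms in logarithms~\cite[Theorem~3.1]{Bak75}, there is a constant $\kappa$, depending only on $\sigma$, such that this nonzero form has absolute value at least $\max\{m,N\}^{-\kappa}$.
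Hence $m-N\log\sigma\ge N^{-O(1)}\ge2^{-cw}$ for a sufficiently large constant $c$, and Theorem~\ref{thm:main} uses at most $m$ bits.

For (c), choose $q\ge4k$.
If $M$ is bounded by a constant, no extra bit is used.
Otherwise we write all of the $k$ arrays in binary except for their special cells.
We keep those by Lemma~\ref{lem:pack} with $s=k$, $P=Q+q$, and $R=1$.
They take at most $\ceil{k\log Q+4k/q}\le k\log Q+1$ bits.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let the array occupy $S$ bits.
We may assume that $S\le N\log\sigma+1$, so $S\le2^{O(w)}$.
At most $V=(S2^w)^t$ memory states differ from a given state in at most $t$ words.
Choose $\alpha$ so that $2V\le2^{\alpha tw}$, which implies $\sigma^N\ge2V$.

For each of the $\sigma^N$ values of $\Z$, take one reachable state that represents it and apply $\opinit(0)$.
Each resulting state arises from at most $V$ of them, so at least $\sigma^N/V$ states represent the zero array.
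The other arrays need $\sigma^N-1$ further states.
Therefore
\[
2^S\ge\sigma^N-1+\sigma^N/V\ge\sigma^N\bigl(1+1/(2V)\bigr).
\]
Since $\log(1+x)\ge x$ for $0\le x\le1$, we obtain $S\ge N\log\sigma+2^{-\alpha tw}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
We use the epoch method of~\cite{FS89} with random marks as in~\cite{AHR98}.
Let $N\ge2$ and $L=\ceil{\log N}$, and suppose that $\opread$ makes at most $t$ probes.
Clearly $t\ge1$, and we may assume that $t\le L$.
For a large constant $\beta$, put
\[
\pi=\frac1{2L},\qquad\eta=\frac{\pi}{2L},\qquad D=\ceil{\beta uwL^3},\qquad g=\floor{\log_DN}.
\]
Since $L=O(w)$, we have $\log D=O(\log(uw))$, and it suffices to prove $t\ge g/4$.

View the first $D^g$ positions as the leaves of a complete $D$-ary tree.
Start from a fixed memory and call $\opinit(0)$.
Then run epochs $j=g,g-1,\ldots,1$, in this order.
Epoch $j$ marks each node of depth $j$ independently with probability $\pi$, and fills the intervals of the marked nodes with $1$ from left to right.
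Let $X_j$ denote these marks.
Finally, read a uniformly random leaf.
The answer is $0$ with probability at least $1-g\pi\ge1/2$.

Let $W_j$ be the set of addresses written in epochs $j,\ldots,1$, so that $|W_j|\le2uD^j$.
We define random sets of addresses $\emptyset=S_0\subseteq S_1\subseteq\cdots\subseteq S_g$ inductively.
Let $J_{j-1}$ consist of $S_{j-1}$ and the contents of these addresses after all epochs, and let
\[
Y_j=(X_g,\ldots,X_{j+1},J_{j-1}).
\]
Call an address \emph{$j$-likely} if, conditioned on $Y_j$, it belongs to $W_j$ with probability at least $\eta$.
There are at most $2uD^j/\eta$ such addresses.
Let $S_j$ be the union of $S_{j-1}$, $W_j$, and the $j$-likely addresses.
Then $|S_j|=O(uL^2D^j)$, so the entropy of $J_{j-1}$ is $H(J_{j-1})=O(uwL^2D^{j-1})$.

Fix $j$.
Take the memory as it was before epoch $j$, and give the addresses in $S_{j-1}$ their final contents.
This \emph{simulated memory} is determined by $Y_j$, and it differs from the final memory only within $W_j\setminus S_{j-1}$.
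Call a leaf \emph{quiet} if reading it in the simulated memory returns $0$ within $t$ probes and probes no $j$-likely address outside $S_{j-1}$.
Whether a leaf is quiet is determined by $Y_j$.

Suppose that a node $x$ of depth $j$ has a quiet leaf.
If $x$ is marked, the true answer for that leaf is $1$.
So one of the at most $t$ addresses outside $S_{j-1}$ probed by the simulation must belong to $W_j$.
None of them is $j$-likely, and hence
\[
\Pr[x\text{ is marked}\mid Y_j]\le t\eta\le\pi/2 .
\]
The relative entropy of a coin with bias at most $\pi/2$ with respect to a coin with bias $\pi$ is at least $\pi/8$.
The marks in $X_j$ are independent of each other and of $X_g,\ldots,X_{j+1}$.
Writing $I$ for mutual information and summing over the nodes $x$ of depth $j$, we get
\[
\frac\pi8\sum_x\Pr[x\text{ has a quiet leaf}]
\le\sum_xI(\text{mark of }x;Y_j)\le I(X_j;Y_j)\le H(J_{j-1}).
\]
Thus a random leaf is quiet with probability $O(uwL^3/D)$, which is at most $1/4$ for large $\beta$.

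If the actual read returns $0$ and probes nothing in $S_j\setminus S_{j-1}$, it coincides with the simulation and its leaf is quiet.
It therefore probes $S_j\setminus S_{j-1}$ with probability at least $1/2-1/4$.
These sets are disjoint for $j=1,\ldots,g$, so $t\ge g/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
In the colored predecessor problem, $n$ keys are each given one of two colors, and a query asks for the color of the predecessor of an integer.
For keys of $2\log n$ bits, words of $\Theta(\log n)$ bits, and $n(\log n)^{O(1)}$ words of space, deterministic queries need $\Omega(\log\log n)$ probes~\cite{PT06}.

Let $n$ be the largest power of two with $n^2\le N$.
Starting from zeroed memory, one $\opinit$ and $n$ calls of $\opfill$ make each $\Z[i]$ the color of the predecessor of $i$.
They change $n(\log n)^{O(1)}$ words, which we put in a static hash table with linear space and constant query time~\cite{FKS84}.
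Simulating $\opread$ on this table solves the colored predecessor problem with constant overhead per probe.
\end{proof}

\end{document}
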